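\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[Incongruent quadrangles of equal area and perimeter]{A short construction of tilings by incongruent quadrangles of equal area and equal perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frettl\"oh and Richter proved that the plane can be tiled by pairwise incongruent convex quadrangles of the same area and the same perimeter. We give a short elementary proof: we fill parallel strips with explicit trapezoids and cut each trapezoid in two. The construction works for every area $S$ and perimeter $p$ with $p^2>16S$, and this range is best possible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tiling} is a family of polygons that cover the plane and have pairwise disjoint interiors. Congruence includes reflections.

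Nandakumar \cite{N} asked whether the plane can be tiled by pairwise incongruent triangles of the same area and the same perimeter. Kupavskii, Pach and Tardos \cite{KPT1} showed that it cannot. Tilings by incongruent polygons of equal area and merely bounded perimeter were studied in \cite{F,KPT2,FR1}. Frettl\"oh and Richter \cite[Theorem~2]{FR2} then proved that Nandakumar's question has a positive answer for convex quadrangles. They later did the same for convex pentagons \cite{FR3}.

The proof in \cite{FR2} is the only one for quadrangles that we know of. It first builds a tiling by incongruent, nearly equilateral triangles of equal area. This takes long estimates for a nonlinear recursion and two rounds of generic choices. Each triangle is then cut into three quadrangles. That step uses the implicit function theorem twice, with Jacobians evaluated by computer algebra. The resulting tiles are small perturbations of one quadrangle, whose squared perimeter is about $17.7$ times its area.

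We give a direct proof of the following stronger statement.

\begin{thm}
Let $S,p>0$. The plane can be tiled by pairwise incongruent convex quadrangles, all of area $S$ and perimeter $p$, if and only if $p^2>16S$.
\end{thm}

What is new is the proof and the exact range of $(S,p)$. The proof is self-contained and uses only trigonometry and the intermediate value theorem. It bypasses the auxiliary theorem on triangles in \cite{FR2}, which we neither use nor reprove. The general ideas of stacking strips and of subdividing larger tiles come from \cite{F,FR1,FR2}. As in \cite{FR2}, the tilings are not vertex-to-vertex. Figure~\ref{fig} shows one strip.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\fill[gray!35] (3.059,-.8)--(3.712,-.8)--(4.179,.497)--(3.013,-.180)--cycle;
\fill[gray!12] (3.013,-.180)--(4.179,.497)--(4.288,.8)--(2.941,.8)--cycle;
\draw[thick] (-.8,-.8)--(6.8,-.8) (-.8,.8)--(6.8,.8);
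\draw[thick]
 (.582,-.8)--(-.582,.8) (1.531,-.8)--(.469,.8) (2.374,-.8)--(1.626,.8)
 (3.059,-.8)--(2.941,.8) (3.712,-.8)--(4.288,.8) (4.504,-.8)--(5.496,.8)
 (5.428,-.8)--(6.572,.8);
\draw
 (-.040,.054)--(1.009,-.014) (.885,.173)--(2.021,-.046)
 (1.810,.406)--(3.010,-.133) (3.013,-.180)--(4.179,.497)
 (3.977,-.065)--(5.146,.236) (4.987,-.021)--(6.058,.081);
\fill (3.013,-.180) circle (.022) (4.179,.497) circle (.022);
\node[below] at (3.059,-.8) {$A$};
\node[below] at (3.712,-.8) {$B$};
\node[above] at (4.288,.8) {$C$};
\node[above] at (2.941,.8) {$D$};
\node[below left] at (3.013,-.180) {$P$};
\node[right] at (4.179,.47) {$R$};
\node[above] at (3.39,-.8) {$a$};
\node[above] at (3.61,.8) {$b$};
\node[above] at (3.53,.15) {$b$};
\end{tikzpicture}
\caption{Part of one strip for $S=4/5$ and $p=4$. Each trapezoid is cut into two tiles.}\label{fig}
\end{figure}

\section{Cutting a trapezoid}

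\begin{lem}
Let $ABCD$ be a trapezoid with parallel sides $a=|AB|<b=|CD|$ and with
\[
|AD|+|BC|=3a+b .
\]
Suppose that one of the angles at $C$ and $D$ has cosine less than $a/b$. Then there are points $P$ and $R$, interior to the legs $AD$ and $BC$ respectively, such that
\begin{equation}\label{eq:cut}
|PR|=b,\qquad |AP|+|BR|=a+b,\qquad |PD|+|RC|=2a,
\end{equation}
and the convex quadrangles $ABRP$ and $PRCD$ have the same area. By \eqref{eq:cut}, both have perimeter $2(a+b)$.
\end{lem}

\begin{proof}
By symmetry, assume $\cos\angle C<a/b$. Consider pairs $P\in AD$, $R\in BC$ with $|AP|+|BR|=a+b$, or equivalently $|PD|+|RC|=2a$. Start with the pair for which $PR$ is parallel to $AB$. For this pair $|PR|<b$. Now slide $P$ towards $D$ and $R$ towards $B$ at equal speeds, until $R=B$ or $P=D$.
\begin{itemize}
\item If $R=B$, then $|PR|>|AP|-|AB|=b$ by the triangle inequality.
\item If $P=D$, then $|RC|=2a$, so $|PR|^2=b^2+4a(a-b\cos\angle C)>b^2$.
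\end{itemize}
Hence $|PR|=b$ at some earlier moment, which gives \eqref{eq:cut}.

To compare the areas, let the lines $AD$ and $BC$ meet at $O$, and put $\gamma=\angle AOB$. If a triangle has sides $x,y$ enclosing the angle $\gamma$ and third side $z$, then
\[
(x+y)^2-z^2=2xy(1+\cos\gamma)
\]
is a fixed positive multiple of its area. Write $|OA|+|OB|=ka$. Then $|OP|+|OR|=(k+1)a+b$, and $|OD|+|OC|=kb$ by similarity. So the areas of $OAB$, $OPR$ and $ODC$ are proportional to
\[
w_0=(k^2-1)a^2,\qquad w_1=\bigl((k+1)a+b\bigr)^2-b^2,\qquad w_2=(k^2-1)b^2 .
\]
The hypothesis on the legs says $k(b-a)=3a+b$, that is, $(k-1)(b-a)=4a$. Therefore
\[
w_1-w_0=2a(k+1)(a+b),\qquad w_2-w_0=4a(k+1)(a+b),
\]
and $ABRP$ has half the area of $ABCD$.
\end{proof}

\section{Proof of the theorem}

Suppose $p^2>16S$. After scaling, $p=4$ and $S=h$ with $0<h<1$. Define $\theta>0$ by $\cosh\theta=1/h$. For $t\in\mathbb R$, define $\alpha(t)\in(0,\pi)$ by
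\[
\tan\frac{\alpha(t)}2=\frac{\cosh(t+\theta)}{\cosh t}=\cosh\theta+\sinh\theta\,\tanh t .
\]
The function $\alpha$ is continuous and strictly increasing. Replacing $t$ by $-t-\theta$ inverts the middle fraction, so
\begin{equation}\label{eq:fit}
\alpha(t)+\alpha(-t-\theta)=\pi .
\end{equation}

\subsection*{Step 1: the trapezoids}
Take a horizontal strip of height $2h$ and two points at distance $1$ on its middle line. Through these points draw segments $AD$ (left) and $BC$ (right) across the strip, with $A,B$ on the lower boundary. Choose their directions so that the angles on the inner side are $\alpha(-t)$ at $A$ and $\alpha(t)$ at $B$.

The numbers $u=\tan(\alpha(-t)/2)$ and $v=\tan(\alpha(t)/2)$ satisfy
\[
u+v=\frac2h,\qquad uv=1+\frac{\sinh^2\theta}{\cosh^2t}\in(1,h^{-2}].
\]
If $\tan(\varphi/2)=x$, then $2\cot\varphi=1/x-x$ and $2/\sin\varphi=1/x+x$. Hence the signed lengths $a$ of $AB$ and $b$ of $DC$ are
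\begin{equation}\label{eq:a}
a=1+\frac h2\Bigl(\frac1u-u+\frac1v-v\Bigr)=\frac1{uv},\qquad b=2-a .
\end{equation}
In particular $h^2\le a<1<b<2$. So the two segments do not meet, and $ABCD$ is a trapezoid of area $2h$. We call it $T(t)$. Its legs satisfy
\[
|AD|+|BC|=h\Bigl(\frac1u+u+\frac1v+v\Bigr)=2a+2=3a+b .
\]

One of the angles at $C$ and $D$ equals $\pi-\alpha(-|t|)$. Since $\alpha(-\theta/2)=\pi/2$ by \eqref{eq:fit}, we can fix $\tau\in(0,\theta/2)$ with $\cos(\pi-\alpha(-\tau))<h^2/2$. For $|t|\ge\tau$, monotonicity gives
\[
\cos\bigl(\pi-\alpha(-|t|)\bigr)<h^2/2<a/b .
\]
So for $|t|\ge\tau$ the Lemma cuts $T(t)$ into a lower tile $L(t)=ABRP$ and an upper tile $U(t)=PRCD$. Both are convex quadrangles of area $h$ and perimeter $4$.

\subsection*{Step 2: the tiling}
By \eqref{eq:fit}, the right leg of $T(t)$ is parallel to the left leg of $T(t+\theta)$. So the trapezoids $T(t+n\theta)$, $n\in\mathbb Z$, fit side by side. They fill the whole strip, because all their bases have length at least $h^2$.

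Choose any distinct numbers $t_m\in(\tau,\theta/2)$, $m\in\mathbb Z$. Divide the plane into horizontal strips of height $2h$, and fill the $m$th strip with the trapezoids $T(t_m+n\theta)$, $n\in\mathbb Z$. The parameter $t=t_m+n\theta$ has distance exactly $t_m$ from $\theta\mathbb Z$. In particular $|t|>\tau$, so we can cut every trapezoid as in Step~1. This tiles the plane by convex quadrangles of area $h$ and perimeter $4$.

Different trapezoids in this tiling have different values of $|t|$. Indeed, $|t|$ determines the distance from $t$ to $\theta\mathbb Z$, and hence $m$. Moreover, $t$ and $-t$ cannot both lie in $t_m+\theta\mathbb Z$, since $0<2t_m<\theta$.

\subsection*{Step 3: no two tiles are congruent}
By \eqref{eq:cut}, the two sums of opposite sides are $2$ and $2$ in $L(t)$, but $2a<2$ and $2b>2$ in $U(t)$. So a lower tile is never congruent to an upper tile. Also, the shape of $U(t)$ determines $a$, hence $uv$ by \eqref{eq:a}, and hence $|t|$. So no two upper tiles are congruent.

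Finally, suppose that an isometry maps $L(t)=ABRP$ onto $L(t')=A'B'R'P'$. It cannot map $AB$ onto $P'R'$, because $|AB|<1<|P'R'|$. Each of the other three sides of $L(t')$ has $A'$ or $B'$ as an endpoint. So one of $A,B$ is mapped to one of $A',B'$. Comparing the angles there gives $\alpha(\pm t)=\alpha(\pm t')$ for some choice of signs. As $\alpha$ is injective, $|t|=|t'|$, and the two tiles are the same tile. This proves that the required tiling exists.

\subsection*{The condition $p^2>16S$ is necessary}
This is the classical isoperimetric inequality for quadrangles. Let a convex quadrangle have area $S$, perimeter $p$ and consecutive sides $s_1,\dots,s_4$. Cutting along each diagonal in turn gives $2S\le s_1s_2+s_3s_4$ and $2S\le s_2s_3+s_4s_1$. Hence
\[
4S\le(s_1+s_3)(s_2+s_4)\le p^2/4 .
\]
Equality throughout forces four right angles and $s_1+s_3=s_2+s_4$, that is, a square. So if $p^2\le16S$, there is at most one possible tile up to congruence. \qed

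\end{document}
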